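\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{{\bf An elementary proof of the semicontinuity of entropy for meromorphic maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Le th\'eor\`eme de semi-continuit\'e de H.~de Th\'elin est red\'emontr\'e ici par approximation polynomiale, sans les th\'eories de Pesin et de Yomdin.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
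\begin{abstract}
De Th\'elin's semicontinuity theorem is reproved here by polynomial approximation, with neither Pesin theory nor Yomdin theory.
\end{abstract}

Keywords: complex dynamics, entropy, polynomial approximation.

Classification: 32H50, 37A35, 37B40.

\section*{Introduction}

For a $C^\infty$ self-map of a compact manifold, the metric entropy is an upper semicontinuous function of the invariant measure. Newhouse \cite{N} obtained this from Pesin theory and Yomdin's bound on volume growth \cite{Y1}. Buzzi \cite{Bu} later removed Pesin theory from the argument by working directly with the Yomdin--Gromov reparametrizations \cite{Y1,Gr}.

This article gives a short proof of the meromorphic version, which is due to de Th\'elin \cite{dT}.

Throughout, $X$ is a compact complex manifold of dimension $k$ with a Hermitian metric, and $f$ is a dominant meromorphic self-map of $X$ with indeterminacy set $I$. We write $\Mcal$ for the set of probability measures $\nu$ with $\nu(I)=0$ and $f_*\nu=\nu$, and $h_\nu(f)$ for the metric entropy of $\nu\in\Mcal$. By convention $\dist(\cdot,I)\equiv1$ if $I$ is empty.

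\begin{theorem}[de Th\'elin]\label{main}
Suppose that $\mu_n\in\Mcal$ converge weakly to $\mu$ and that
\begin{equation}\tag{H}
\lim_{n\to\infty}\int\log\dist(x,I)\,d\mu_n(x)=\int\log\dist(x,I)\,d\mu(x)>-\infty .
\end{equation}
Then $\mu\in\Mcal$ and
$$\limsup_{n\to\infty}h_{\mu_n}(f)\le h_\mu(f).$$
\end{theorem}

Following Bowen \cite{Bo}, Misiurewicz \cite{Mi} and Newhouse, one proves such a statement by showing that small dynamical balls carry little entropy. We keep this scheme and, like \cite{dT,dTV}, we use Ma\~n\'e's partitions near $I$. The difficulty is to count the separated orbits in a dynamical ball. In \cite{dT} their number is compared with a volume, by means of the natural extension, Oseledets' theorem, Pesin charts and graph transforms. That volume is then bounded with the meromorphic Yomdin theorem of \cite{dTV}.

We replace both steps by two short lemmas. Fix a large integer $s$. The first lemma considers maps that can be approximated within $AD^{-s}$ by polynomials of degree $D$, for all $D$ at once. It says that on a small dynamical ball, composing with $f$ multiplies $A$ by a factor \emph{independent of $s$}. Hence the first $n$ iterates are close to polynomials of degree $e^{O(n/s)}$ on the whole ball, which is never subdivided or reparametrized. The second lemma is a dimension count, and shows that such polynomials separate only $e^{O(n/s)}$ points. Apart from basic measure theory and the basic properties of entropy \cite{W}, the proof uses only Cauchy's estimates and \L ojasiewicz's inequality.

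The use of polynomial approximation to bound local entropy originates with Yomdin. It is combined with Cauchy's estimates in the work on analytic maps \cite{Y2,Li,BLY,BN}, which relies on parametrizations of algebraic or semialgebraic sets. For $C^r$ maps, Tang and Li \cite{TL} have recently obtained sharp bounds from Taylor polynomials on orbit segments of logarithmic length; they use the $C^1$ case of the Yomdin--Gromov lemma and semialgebraic covering estimates. Measuring regularity by a rate of polynomial approximation is the classical idea of Jackson and Bernstein, and our first lemma is an analogue of Moser's composition estimate for that rate. We have not seen it applied to dynamical balls. The rank argument in the second lemma is a standard one in combinatorics (see Alon \cite{Al}).

\section{Charts and partitions near the indeterminacy set}

Let $|\cdot|$ be the maximum norm on $\Cc^k$ and $\Delta(\rho)=\{|z|<\rho\}$. Translating and rescaling the charts of a finite atlas, we get a constant $K\ge1$ and holomorphic charts $\tau_x:\Delta(1)\to X$, for $x\in X$, such that $\tau_x(0)=x$, the map $\tau_x$ is $K$-bi-Lipschitz, and its image contains the ball $B(x,1/K)$.

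We first bound from below the size of the domain on which $f$ can be read in these charts. The fact is well known (compare \cite[Lemma 2.1]{DD}).

\begin{lemma}\label{charts}
There are constants $a,p\ge1$ with the following property. Put
$$\varphi(x)=a-p\log\dist(x,I),\qquad \rho(x)=8kKe^{-\varphi(x)}.$$
For every $x\notin I$ we have $\rho(x)\le1$, and $f_x=\tau_{f(x)}^{-1}\circ f\circ\tau_x$ is a holomorphic map from $\Delta(\rho(x))$ to $\Delta(1)$.
\end{lemma}

\begin{proof}
We use \L ojasiewicz's regular separation inequality \cite[Chapter IV, \S7]{Lo}: if $Z_1,Z_2$ are intersecting closed analytic subsets of a compact complex manifold, there are $0<c\le1\le p$ such that
$$\dist(z,Z_2)\ge c\,\dist(z,Z_1\cap Z_2)^p\qquad\text{for all }z\in Z_1.$$
Let $\Gamma\subset X^2$ be the graph of $f$. In $X^4=\{(x,x',y,y')\}$, with the sum of the four distances, take $Z_1=\Gamma\times\Gamma$ and $Z_2=\{x=y\}$. Then $Z_1\cap Z_2\subset\{x\in I\}\cup\{x'=y'\}$. For $x,y\notin I$, the choice $z=(x,f(x),y,f(y))$ therefore gives
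$$\dist(x,y)\ge c\,\min\{\dist(x,I),\dist(f(x),f(y))\}^p .$$
Let $m(x)=\min\{\dist(x,I),1/K\}$. The ball $B(x,c\,m(x)^p)$ misses $I$, and by the last inequality $f$ maps it into $B(f(x),1/K)$. As $\dist(\cdot,I)$ is bounded, we have $K\rho(x)\le c\,m(x)^p$ for all $x$ once $a$ is large enough. The lemma follows.
\end{proof}

The function $\varphi:X\to[1,+\infty]$ is continuous, and (H) says exactly that $\int\varphi\,d\mu_n\to\int\varphi\,d\mu<\infty$.

We shall need partitions whose atom at $x$ has diameter at most $e^{-s-\varphi(x)}$. The following form of Ma\~n\'e's lemma \cite[Lemma 2]{M} produces them from finite partitions, at a small cost in entropy. All partitions are Borel, and $\Qcal(x)$ is the atom of $\Qcal$ containing $x$.

\begin{proposition}\label{mane}
There is a constant $C$ and, for each integer $s\ge1$, a countable partition $\Rcal_s$ of $X\setminus I$ such that:
\begin{enumerate}
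\item If the atoms of a partition $\Pcal$ have diameter at most $e^{-2s}$, then $\diam(\Pcal\vee\Rcal_s)(x)\le e^{-s-\varphi(x)}$ for all $x\notin I$.
\item For every probability measure $\nu$ on $X\setminus I$,
$$H_\nu(\Rcal_s)\le C\int_{\{\varphi\ge s\}}\varphi\,d\nu+2e^{-s}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Since $X$ is a compact manifold, there is $C$ such that, for every integer $j\ge1$, the set $V_j=\{j\le\varphi<j+1\}$ can be cut into at most $e^{(C-1)j}$ pieces of diameter at most $e^{-3j}$. Let $\Rcal_s$ consist of the set $\{\varphi<s\}$ and of the pieces of the $V_j$ with $j\ge s$. The first point holds because $s+\varphi\le 2s$ on $\{\varphi<s\}$ and $s+\varphi\le3j$ on these $V_j$.

Give the weight $w=1$ to $\{\varphi<s\}$ and the weight $w=e^{-Cj}$ to each piece of $V_j$. The total weight is at most $1+\sum_{j\ge s}e^{-j}\le1+2e^{-s}$. The second point follows by summing over the atoms the inequality $-t\log t\le-t\log w+w-t$, where $t$ is the measure of the atom and $w$ its weight.
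\end{proof}

\section{A local entropy inequality}

Let $\Omega$ be the Borel set of points whose forward orbit never meets $I$. It satisfies $f(\Omega)\subset\Omega$ and has full measure for every $\nu\in\Mcal$, so entropies are computed on $\Omega$. For a partition $\Qcal$, restricted to $\Omega$, put $\Qcal^n=\bigvee_{i=0}^{n-1}f^{-i}\Qcal$.

A subset of $\Omega$ is $(n,\gamma)$-separated if any two distinct points $y,y'$ of it satisfy $\dist(f^i(y),f^i(y'))>\gamma$ for some $0\le i<n$. For $Y\subset\Omega$, let $r(n,\gamma,Y)$ be the largest cardinality of such a subset of $Y$. It is finite because $X^n$ is compact. The next inequality is a variant of those in \cite{Bo,N,dT}.

\begin{proposition}\label{local}
Let $\nu\in\Mcal$ and let $\Qcal$ be a countable partition of $\Omega$ with $H_\nu(\Qcal)<\infty$. Then
$$h_\nu(f)\le h_\nu(f,\Qcal)+\sup_{0<\gamma\le1}\limsup_{n\to\infty}\frac1n\int\log r(n,\gamma,\Qcal^n(x))\,d\nu(x).$$
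\end{proposition}

\begin{proof}
Let $\alpha=\{A_1,\dots,A_l\}$ be a finite partition of $\Omega$ and let $\varepsilon>0$. Choose compact sets $F_j\subset A_j$ with $\nu(A_j\setminus F_j)$ so small that the partition
$$\beta=\{F_1\cup\dots\cup F_l,\ A_1\setminus F_1,\ \dots,\ A_l\setminus F_l\}$$
has entropy at most $\varepsilon$. Take $\gamma\in(0,1]$ smaller than the mutual distances of the $F_j$.

Two points in the same atom of $\beta$ but in different atoms of $\alpha$ lie in different $F_j$, so they are more than $\gamma$ apart. Hence points in the same atom of $\beta^n$ but in different atoms of $\alpha^n$ are $(n,\gamma)$-separated. In particular $(\Qcal^n\vee\beta^n)(x)$ meets at most $r(n,\gamma,\Qcal^n(x))$ atoms of $\alpha^n$, and
\begin{align*}
H_\nu(\alpha^n)&\le H_\nu(\Qcal^n)+H_\nu(\beta^n)+H_\nu(\alpha^n\mid\Qcal^n\vee\beta^n)\\
&\le H_\nu(\Qcal^n)+n\varepsilon+\int\log r(n,\gamma,\Qcal^n(x))\,d\nu(x).
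\end{align*}
Divide by $n$ and let $n\to\infty$. Since $\varepsilon$ and $\alpha$ are arbitrary, the proposition follows.
\end{proof}

\section{Polynomial approximation on dynamical balls}

For $x\in\Omega$ and integers $s,n\ge1$, put $S_n(x)=\sum_{i=0}^{n-1}\varphi(f^i(x))$ and
$$B_s(x,n)=\{y\in\Omega:\ \dist(f^i(x),f^i(y))\le e^{-s-\varphi(f^i(x))}\text{ for }0\le i<n\}.$$
The main step of the proof is the following bound, which holds along every orbit and involves no measure.

\begin{theorem}\label{count}
For all $x\in\Omega$, all integers $s,n\ge1$ and all $0<\gamma\le1$,
$$r(n,\gamma,B_s(x,n))\le\bigl(8k^2n\,(3K/\gamma)^3\bigr)^{4k}\exp\Bigl(\frac{4k}{s}S_n(x)\Bigr).$$
\end{theorem}

\subsection{Composition and dimension count}

Fix an integer $s\ge1$ and a set $E\subset\Delta(1)$. Call a map $u:E\to\Cc^k$ \emph{$A$-approximable} if, for every real $D>0$, there is a polynomial map $P:\Cc^k\to\Cc^k$ with
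$$P(0)=0,\qquad\deg P\le D,\qquad\sup_E|u-P|\le AD^{-s}.$$
When $D<1$ the only candidate is $P=0$. The identity is $1$-approximable: take $P=\mathrm{id}$ for $D\ge1$ and $P=0$ for $D<1$.

\begin{lemma}\label{composition}
Let $g:\Delta(\rho)\to\Delta(1)$ be holomorphic with $g(0)=0$. If $u$ is $A$-approximable and $|u|\le\varepsilon:=2^{-s}\rho/(8k)$ on $E$, then $g\circ u$ is $(2k/\rho)A$-approximable.
\end{lemma}

\begin{proof}
Write $g=\sum_{j\ge1}G_j$ with $G_j$ homogeneous of degree $j$. Each component of $G_j$ has at most $k^j$ monomials, and their coefficients are bounded by $\rho^{-j}$ by Cauchy's estimates. So on $\{|z|\le2\varepsilon\}$ the map $G_j$ is Lipschitz with constant
$$(k/\rho)^j\,j\,(2\varepsilon)^{j-1}=\frac k\rho\,j\,2^{-(s+2)(j-1)}.$$

Let $D>0$. For each $j\ge1$ choose a polynomial map $P_j$ with $P_j(0)=0$, $\deg P_j\le D/j$ and $\sup_E|u-P_j|\le Aj^sD^{-s}$. We may assume that $|P_j|\le2\varepsilon$ on $E$, since otherwise $0$ approximates $u$ better than $P_j$ does. Set
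$$P=\sum_{j\ge1}G_j\circ P_j .$$
The terms with $j>D$ vanish, so $P$ is a polynomial map, with $P(0)=0$ and $\deg P\le D$. Using $j\le2^{j-1}$, we get on $E$
\begin{align*}
|g\circ u-P|\le\sum_{j\ge1}|G_j\circ u-G_j\circ P_j|
&\le\frac k\rho\,AD^{-s}\sum_{j\ge1}j^{s+1}2^{-(s+2)(j-1)}\\
&\le\frac k\rho\,AD^{-s}\sum_{j\ge1}2^{-(j-1)}=\frac{2k}\rho\,AD^{-s}.\qedhere
\end{align*}
\end{proof}

In the second lemma $\|\cdot\|$ is the Euclidean norm. The bound does not depend on the dimension $m$ of the target.

\begin{lemma}\label{rank}
Let $D\ge1$ and $0<\theta\le1$. Let $P:\Cc^k\to\Cc^m$ be a polynomial map of degree at most $D$, and $E\subset\Cc^k$ a finite set such that $\theta\le\|P(z)-P(w)\|^2\le1$ for all distinct $z,w\in E$. Then $\#E\le(8kD/\theta)^{4k}$.
\end{lemma}

\begin{proof}
We may assume $N=\#E\ge2$. Let $M=\lceil\theta^{-1}\log N\rceil$ and, for $w\in E$,
$$Q_w(z)=\bigl(1-\|P(z)-P(w)\|^2\bigr)^M .$$
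These are real polynomials of degree at most $2MD$ in $2k$ real variables. The $N\times N$ matrix $(Q_w(z))_{w,z\in E}$ has diagonal entries $1$, and its other entries lie between $0$ and $e^{-\theta M}\le1/N$. It is strictly diagonally dominant, hence invertible. So the $Q_w$ are linearly independent, and $N\le(2MD+1)^{2k}$.

Put $t=N^{1/(4k)}$. Since $\log N\le4k(t-1)$, we obtain
$$t^2\le(2M+1)D\le\Bigl(\frac{8k(t-1)}\theta+3\Bigr)D\le\frac{8kD}\theta\,t,$$
that is, $t\le8kD/\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{count}}

Let $F\subset B_s(x,n)$ be $(n,\gamma)$-separated and write $x_i=f^i(x)$. Since $e^{-\varphi}<1/K$, the set $f^i(F)$ lies in the image of $\tau_{x_i}$ for $0\le i<n$. We can therefore define $E=\tau_x^{-1}(F)$ and
$$u_i=\tau_{x_i}^{-1}\circ f^i\circ\tau_x:E\to\Cc^k\qquad(0\le i<n).$$
These maps satisfy
$$u_0=\mathrm{id},\qquad |u_i|\le Ke^{-s-\varphi(x_i)}\le\frac{2^{-s}\rho(x_i)}{8k}\le\frac1{16},$$
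and $u_{i+1}=f_{x_i}\circ u_i$ for $i<n-1$. As $2k/\rho(x_i)\le e^{\varphi(x_i)}$, Lemmas \ref{charts} and \ref{composition} show by induction that $u_i$ is $e^{\varphi(x_0)+\dots+\varphi(x_{i-1})}$-approximable. In particular every $u_i$ is $e^{S_n(x)}$-approximable.

Let $\delta=\gamma/(3K)\le1/3$ and $D=\delta^{-1}e^{S_n(x)/s}$. We get polynomial maps $P_0,\dots,P_{n-1}$ of degree at most $D$ with $|u_i-P_i|\le\delta^s\le\delta$ on $E$, and thus $|P_i|\le1/2$ on $E$. If $z,w\in E$ are distinct, then $|u_i(z)-u_i(w)|\ge\gamma/K=3\delta$ for some $i$. Consequently
$$\delta\le\max_{0\le i<n}|P_i(z)-P_i(w)|\le1 .$$
Lemma \ref{rank} now applies to $P=(kn)^{-1/2}(P_0,\dots,P_{n-1}):\Cc^k\to\Cc^{kn}$ with $\theta=\delta^2/(kn)$. It gives
$$\#F=\#E\le\bigl(8k^2n\,\delta^{-3}e^{S_n(x)/s}\bigr)^{4k},$$
which is the stated bound.\qed

\section{Proof of the main theorem}

The previous sections show that a single finite partition almost computes the entropy, with an explicit error.

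\begin{theorem}\label{uniform}
Let $s\ge1$ be an integer and $\Pcal$ a finite partition of $X$ whose atoms have diameter at most $e^{-2s}$. Every $\nu\in\Mcal$ with $\int\varphi\,d\nu<\infty$ satisfies $h_\nu(f)\le h_\nu(f,\Pcal)+\varepsilon_s(\nu)$, where
$$\varepsilon_s(\nu)=\frac{4k}s\int\varphi\,d\nu+C\int_{\{\varphi\ge s\}}\varphi\,d\nu+2e^{-s}$$
and $C$ is the constant of Proposition \ref{mane}.
\end{theorem}

\begin{proof}
Let $\Qcal=\Pcal\vee\Rcal_s$. By Proposition \ref{mane}, $H_\nu(\Qcal)<\infty$ and $\Qcal^n(x)\subset B_s(x,n)$ for all $x\in\Omega$. By invariance, $\int S_n\,d\nu=n\int\varphi\,d\nu$. Proposition \ref{local} and Theorem \ref{count} thus give
$$h_\nu(f)\le h_\nu(f,\Qcal)+\frac{4k}s\int\varphi\,d\nu\le h_\nu(f,\Pcal)+H_\nu(\Rcal_s)+\frac{4k}s\int\varphi\,d\nu .$$
The second point of Proposition \ref{mane} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
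By (H) we have $\int\varphi\,d\mu_n\to\int\varphi\,d\mu<\infty$, and in particular $\mu(I)=0$. If $\psi$ is continuous on $X$, then $\psi\circ f$ is bounded and continuous outside the closed $\mu$-null set $I$. The identity $\int\psi\circ f\,d\mu_n=\int\psi\,d\mu_n$ therefore passes to the limit, and $\mu\in\Mcal$.

Fix $s$. From a finite cover of $X$ by small balls with $\mu$-null boundaries, we get a finite partition $\Pcal$ whose atoms have $\mu$-null boundaries and diameter at most $e^{-2s}$. The orbit of $\mu$-almost every point avoids $I$ and these boundaries. So for any $A_0,\dots,A_{q-1}\in\Pcal$, the indicator function of
$$\{x\in X:\ f^i(x)\in A_i\setminus I\text{ for }0\le i<q\}$$
is constant near $\mu$-almost every point, and the $\mu_n$-measure of this set tends to its $\mu$-measure. Hence, for every $q\geq 1$,
$$\limsup_{n\to\infty}h_{\mu_n}(f,\Pcal)\le\lim_{n\to\infty}\frac1qH_{\mu_n}(\Pcal^q)=\frac1qH_\mu(\Pcal^q).$$
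Letting $q\to\infty$ gives $\limsup_nh_{\mu_n}(f,\Pcal)\le h_\mu(f,\Pcal)\le h_\mu(f)$.

Next, the function equal to $\varphi$ on the open set $\{\varphi<s\}$ and to $0$ elsewhere is bounded and lower semicontinuous. So $\liminf_n\int_{\{\varphi<s\}}\varphi\,d\mu_n\ge\int_{\{\varphi<s\}}\varphi\,d\mu$, and (H) yields
$$\limsup_{n\to\infty}\int_{\{\varphi\ge s\}}\varphi\,d\mu_n\le\int_{\{\varphi\ge s\}}\varphi\,d\mu .$$
Thus $\limsup_n\varepsilon_s(\mu_n)\le\varepsilon_s(\mu)$. Theorem \ref{uniform} applies to $\mu_n$ for $n$ large, so
$$\limsup_{n\to\infty}h_{\mu_n}(f)\le h_\mu(f)+\varepsilon_s(\mu).$$
Finally $\varepsilon_s(\mu)\to0$ as $s\to\infty$, because $\varphi$ is $\mu$-integrable.
\end{proof}

\begin{remark*}
When $f$ is holomorphic, $\varphi$ is constant. Theorem \ref{count} then shows that dynamical balls of radius $\varepsilon$ carry entropy $O(1/|\log\varepsilon|)$. The bound obtained in \cite{BN} for real analytic maps is $O(\log|\log\varepsilon|/|\log\varepsilon|)$.
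\end{remark*}

\end{document}
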